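# Four planes: a short proof that the generic Markov CoHA is not spherically generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davison used cohomological wall-crossing to prove that the critical cohomological Hall algebra (CoHA) of the Markov quiver with a generic potential is not spherically generated. We give an elementary proof, valid for arbitrary higher-order terms in the potential. In one bidegree there are only three spherical products. There are at least four independent classes in that bidegree, because the variety $a_1b_1=a_2b_2=0$ is a union of four planes. The same count shows that the CoHA depends on the choice of infinitely mutable potential.

## 1. The theorem and previous work

Let $Q$ be the Markov quiver, with arrows
$$a_1,a_2\colon 1\to2,\qquad b_1,b_2\colon 2\to3,\qquad c_1,c_2\colon 3\to1 .$$
A potential $W$ is a finite linear combination of cycles. Let $\mathcal H_W=\bigoplus\mathcal H^n_{W,d}$ be the critical CoHA of Kontsevich and Soibelman [KoS, §7], where $d\in\mathbb N^3$ is the dimension vector and $n$ is the cohomological degree.

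The *spherical subalgebra* $\mathcal S_W\subset\mathcal H_W$ is generated by the pieces whose dimension vectors are the unit vectors $\delta_1,\delta_2,\delta_3$. For $W=0$ it is the spherical shuffle algebra $\mathcal S_0$, denoted $\mathcal S_Q$ in [D25]. Put $\delta=(1,1,1)$ and
$$W_{\rm gen}=c_1b_1a_1+c_2b_2a_2,\qquad W_{\rm marg}=c_1b_1a_2+c_1b_2a_1+c_2b_1a_1 .$$

**Theorem** (Davison [D25, Propositions 3.2 and 3.4]).

**(a)** *Let $W=W_{\rm gen}+W_{\ge6}$, where $W_{\geq 6}$ is any linear combination of cycles of length at least $6$. Then*
$$\dim\mathcal H^1_{W,\delta}\ge4,\qquad \dim\mathcal S^1_{W,\delta}\le3,\qquad \dim\mathcal S^1_{0,\delta}\le 3 .$$
*Hence $\mathcal H_W$ is not spherically generated, and there is no graded isomorphism $\mathcal H_W\cong\mathcal S_0$.*

**(b)** *The dimension of $\mathcal H^1_{W,\delta}$ is $4$ for $W=W_{\rm gen}$ and $3$ for $W=W_{\rm marg}$. Both potentials are infinitely mutable, so the CoHA depends on the choice of infinitely mutable potential.*

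Part (a) is the main theorem of [D25]. The two parts disprove conjectures in early versions of [GGL, §2.1], which has since been revised accordingly.

**The known proof.** The only earlier proof I know is Davison's. For (a), he chooses a stability condition and computes refined BPS invariants in dimension vectors up to $\delta$. In dimension $\delta$ this uses four charts on the semistable moduli space, the Thom–Sebastiani isomorphism and a formal coordinate change. He then recovers the Poincaré series of $\mathcal H_{W,\delta}$ from a product of six series in a quantum torus. That step rests on the cohomological wall-crossing theorem [DM, Theorem B], a theorem about monodromic mixed Hodge modules. He treats $W_{\rm marg}$ separately, by dimensional reduction and purity.

**What is new.** We compute the one relevant cohomology group directly. The proof uses no stability conditions, BPS invariants, wall-crossing, Hodge theory or generating series. There are two new steps.

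- For both cubic potentials, $\dim\mathcal H^1_{W,\delta}$ is the number of planes in an explicit subvariety of $\mathbb C^4$ (Lemma 2).
- One application of the implicit function theorem removes $W_{\ge6}$ near the whole nilpotent locus in dimension $\delta$. This makes $\mathcal H_{W_{\rm gen},\delta}$ a direct summand of $\mathcal H_{W,\delta}$ (Lemma 3).

The degree count in Lemma 1 is Davison's, and we reprove it. No result of [D25] is used in the proof.

## 2. Definitions and standard facts

Cohomology has rational coefficients. For a holomorphic function $f$ on a complex manifold $M$, the vanishing cycle complex is
$$\varphi_f=\big(R\Gamma_{\{\operatorname{Re}f\le0\}}\mathbb Q_M\big)\big|_{f^{-1}(0)},$$
extended by zero to $M$ [D17, §2.2]. It follows directly from this definition that $\varphi_f$ vanishes wherever $df\ne0$, and that $\varphi_{f\circ\Phi}\cong\Phi^*\varphi_f$ for a local biholomorphism $\Phi$.

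Let $X_d$ be the space of $d$-dimensional representations of $Q$, and let $G_d$ be its gauge group. The Euler form is $\chi(d,e)=\sum_i d_ie_i-2\sum_i d_ie_{i+1}$, with indices modulo $3$. By definition,
$$\mathcal H^n_{W,d}=H^{\,n-\chi(d,d)}_{G_d}(X_d,\varphi_{\operatorname{Tr}W}).$$
This is the grading used in the calculations of [D25]. All we need to know about the product is its degree, which is part of its construction. For homogeneous $\alpha\in\mathcal H_{W,d}$ and $\beta\in\mathcal H_{W,e}$, the product lies in $\mathcal H_{W,d+e}$ and
$$|\alpha\beta|=|\alpha|+|\beta|+\langle d,e\rangle,\qquad \langle d,e\rangle=\chi(d,e)-\chi(e,d).\tag{1}$$
Using the opposite product changes the sign of $\langle\,,\rangle$ and does not affect the theorem.

In dimension $\delta$ the representation space is
$$X=\mathbb C^2\times\mathbb C^2\times\mathbb C^2\ni(a,b,c).$$
The gauge group $T=(\mathbb C^*)^3$ acts through the scalings $(a,b,c)\mapsto(\lambda a,\mu b,\nu c)$ with $\lambda\mu\nu=1$, and all such scalings occur. Since $\chi(\delta,\delta)=-3$,
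$$\mathcal H^1_{W,\delta}=H^4_T(X,\varphi_{\operatorname{Tr}W}).\tag{2}$$

As usual, $H^k_T(M,-)$ is computed on the manifold $M_T=(M\times(\mathbb C^r\setminus0)^3)/T$ for $r\gg k$. Invariant subsets, invariant functions and equivariant maps pass to these manifolds, and we keep the same names for them. Note that $X_T$ is a vector bundle over $(\mathbb P^{r-1})^3$.

We use two textbook facts.

- **Thom isomorphism.** If $S\subset M$ is a closed $T$-stable complex submanifold of codimension $s$, then $H^k_T(M,M\setminus S)\cong H_T^{k-2s}(S)$.
- **Contraction** [KaS, Proposition 3.7.5]. Let $K$ be a bounded-below complex of sheaves on a vector bundle. Suppose $K$ is *conic*, meaning that its cohomology sheaves are locally constant along the orbits of scaling by $\mathbb R_{>0}$. Then restriction to the zero section is an isomorphism on the hypercohomology of $K$.

## 3. The proof

### Three products

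**Lemma 1.** *For every potential $W$, including $W=0$, we have $\dim\mathcal S^1_{W,\delta}\le3$.*

*Proof.* The space $\mathcal S_{W,\delta}$ is spanned by products $\alpha_i\alpha_j\alpha_k$ of homogeneous elements $\alpha_l\in\mathcal H_{W,\delta_l}$, where $(i,j,k)$ is a permutation of $(1,2,3)$. The space $\mathcal H^n_{W,\delta_l}=H^{n-1}_{\mathbb C^*}(\mathrm{pt})$ is one-dimensional for $n=1,3,5,\dots$ and zero otherwise.

Since $\langle\delta_l,\delta_{l+1}\rangle=-2$, formula (1) gives
$$|\alpha_i\alpha_j\alpha_k|=|\alpha_1|+|\alpha_2|+|\alpha_3|\mp2,$$
with the minus sign exactly for the three cyclic rotations of $(1,2,3)$. A product of degree $1$ must therefore use one of these three orders, with all three factors of degree $1$. Up to scalars there are three such products. ∎

### Four planes

For a cubic potential, the trace function on $X$ has the form $f=c_1p_1(a,b)+c_2p_2(a,b)$ with $p_1,p_2$ bilinear. Let $Y=\mathbb C^4$ be the space of pairs $(a,b)$, and let $Z=\{p_1=p_2=0\}\subset Y$.

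**Lemma 2.** *There is an isomorphism $H^*_T(X,\varphi_f)\cong H^*_T(Y,Y\setminus Z)$. If $Z$ is a union of $m$ distinct coordinate $2$-planes, then $\dim H^4_T(X,\varphi_f)=m$.*

The first assertion is an easy case of dimensional reduction [D17, Appendix A]. We prove it directly.

*Proof.* Let $P=\{\operatorname{Re}f>0\}\subset X$. Since $f$ is homogeneous, both $R\Gamma_{X\setminus P}\mathbb Q_X$ and $\varphi_f$ are conic. They have the same restriction to the zero section, so contraction gives
$$H^*_T(X,\varphi_f)\cong H^*_T(X,P).$$
The projection $X\to Y$ has fibre $\mathbb C^2$. On each fibre $f$ is linear, and it vanishes identically exactly on the fibres over $Z$. So the projection restricts to a fibre bundle $P\to Y\setminus Z$ whose fibres are open half-spaces. Both bundles have contractible fibres, and therefore $H^*_T(X,P)\cong H^*_T(Y,Y\setminus Z)$.

Now suppose $Z$ is a union of $m$ coordinate planes, and let $L$ be the union of the coordinate axes in $Z$. The manifolds $\{0\}$ and $L\setminus\{0\}$ have codimension at least $3$ in $Y$. By the Thom isomorphism, $H^k_T(Y,Y\setminus L)=0$ for $k\le5$. The set $Z\setminus L$ is a disjoint union of $m$ copies of $(\mathbb C^*)^2$, and is closed of codimension $2$ in $Y\setminus L$. The exact sequence of a triple and the Thom isomorphism give
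$$H^4_T(Y,Y\setminus Z)\cong H^4_T(Y\setminus L,Y\setminus Z)\cong H^0_T(Z\setminus L)=\mathbb Q^m.\qquad∎$$

For $W_{\rm gen}$ we have $Z=\{a_1b_1=a_2b_2=0\}$. This is the union of the **four** planes
$$\{a_1=a_2=0\},\quad\{b_1=b_2=0\},\quad\{a_1=b_2=0\},\quad\{a_2=b_1=0\}.$$
By (2) and Lemma 2,
$$\dim\mathcal H^1_{W_{\rm gen},\delta}=4.\tag{3}$$
Together with Lemma 1, this already proves (a) when $W_{\ge6}=0$.

### Higher-order terms

Let $\tau\colon X\to\mathbb C^8$ be the $T$-invariant map whose components are the monomials $a_ib_jc_k$. The locus of nilpotent representations is
$$N=\tau^{-1}(0)=\{a=0\}\cup\{b=0\}\cup\{c=0\}.$$
Every $T$-orbit in $N$ has $0$ in its closure. For example, if $c=0$, scale by $(\varepsilon,\varepsilon,\varepsilon^{-2})$ and let $\varepsilon\to0$. Hence *every $T$-stable open neighbourhood of $0$ contains $N$*.

**Lemma 3.** *Let $w=a_1b_1c_1+a_2b_2c_2$, and let $f$ be the trace function of $W_{\rm gen}+W_{\ge6}$ on $X$. Then*
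$$H^*_T(X,\varphi_f)\cong H^*_T(X,\varphi_w)\oplus H^*_T(X\setminus N,\varphi_f).$$

The idea comes from a standard proof of the Morse lemma: regard $f$ as a form with variable coefficients, and normalise it by a variable linear substitution.

*Proof.* Two of any three indices $i,j,k\in\{1,2\}$ agree. So each monomial $a_ib_jc_k$ is one of
$$a_i\,\frac{\partial w}{\partial a_l},\qquad b_j\,\frac{\partial w}{\partial b_l},\qquad c_k\,\frac{\partial w}{\partial c_l}\qquad(l=1,2).\tag{4}$$
In particular, all critical points of $w$ lie in $N$, so $\varphi_w$ is supported on $N$.

The group $G=\mathrm{GL}_2(\mathbb C)^3$ acts on $X$, commutes with $T$ and preserves $N$. Consider the map $g\mapsto w\circ g$ from $G$ to the eight-dimensional space of trilinear forms in $(a,b,c)$. The image of its differential at $1$ is spanned by the forms (4), so the map is a submersion at $1$.

The trace of a cycle of length $3n$ is a product of $n$ components of $\tau$. We can therefore write $f(x)=F_{\tau(x)}(x)$, where $F_t$ is a trilinear form depending polynomially on $t\in\mathbb C^8$, and $F_0=w$. By the implicit function theorem, there are a ball $B$ about $0\in\mathbb C^8$ and a holomorphic map $\gamma\colon B\to G$ with $\gamma(0)=1$ and $F_t=w\circ\gamma(t)$. Define
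$$\Phi\colon\tau^{-1}(B)\to X,\qquad \Phi(x)=\gamma(\tau(x))\,x .$$
By construction, $\Phi$ is $T$-equivariant and
$$w\circ\Phi=f,\qquad \Phi|_N=\mathrm{id},\qquad \Phi^{-1}(N)=N,\qquad d\Phi_0=\mathrm{id}.$$

Let $U$ be the set where $d\Phi$ is invertible. It is a $T$-stable open neighbourhood of $0$, so it contains $N$. On $U$ we have $\varphi_f\cong\Phi^*\varphi_w$. Thus $\varphi_f$ vanishes on $U\setminus N$ and agrees with $\varphi_w$ on $N$. It follows that
$$H^*_T(U,\varphi_f)\cong H^*_T(N,\varphi_w)\cong H^*_T(X,\varphi_w).$$
The open sets $U$ and $X\setminus N$ cover $X$, and $\varphi_f$ vanishes on their intersection. The Mayer–Vietoris sequence gives the lemma. ∎

**Proof of (a).** By (2), (3) and Lemma 3, the space $\mathcal H^1_{W,\delta}$ has a four-dimensional direct summand. Lemma 1 gives the two upper bounds. ∎

## 4. Dependence on the potential

**Proof of (b).** The value for $W_{\rm gen}$ is (3). For $W_{\rm marg}$ we have $Z=\{a_2b_1+a_1b_2=a_1b_1=0\}$. This is the union of the **three** planes
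$$\{a_1=a_2=0\},\quad\{b_1=b_2=0\},\quad\{a_1=b_1=0\}.$$
Lemma 2 gives $\dim\mathcal H^1_{W_{\rm marg},\delta}=3$.

A potential is infinitely mutable if no sequence of mutations, in the sense of [DWZ], produces a $2$-cycle. This is known for both potentials ([DWZ, Example 8.6] and [GLS]), and we include the check.

Both potentials are invariant under rotation of $Q$. It therefore suffices to show that mutation at vertex $2$ returns an isomorphic quiver with potential. Premutation replaces each path $b_ia_j$ by a new arrow $e_{ij}$, reverses the arrows $a_j$ and $b_i$, and adds $\sum e_{ij}a_j^*b_i^*$. Up to rotation of cycles, $W_{\rm gen}$ becomes
$$e_{11}(c_1+a_1^*b_1^*)+e_{22}(c_2+a_2^*b_2^*)+\big[e_{12}a_2^*b_1^*+e_{21}a_1^*b_2^*\big],$$
and $W_{\rm marg}$ becomes
$$(e_{12}+e_{21})(c_1+a_1^*b_2^*)+e_{11}(c_2+a_1^*b_1^*)+\big[e_{12}a_2^*b_1^*-e_{12}a_1^*b_2^*+e_{22}a_2^*b_2^*\big].$$
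Take the expressions in round brackets as new arrows, replacing $c_1,c_2$ and, in the second case, $e_{21}$. The first two terms then form the trivial part, which mutation deletes.

What remains is a Markov quiver with the potential in square brackets. In the first case this is $W_{\rm gen}$ after renaming the arrows. In the second it is $W_{\rm marg}$, after renaming $(e_{12},e_{22},a_2^*,-a_1^*,b_2^*,b_1^*)$ as $(c_1,c_2,b_1,b_2,a_1,a_2)$. ∎

## 5. Two by-products

Neither of the following is needed for the theorem.

**The nilpotent CoHA.** Davison also considers a nilpotent CoHA [D25, §3.3]. Its piece of dimension $\delta$ is, up to the degree shift, $H^*_T(N,\iota^!\varphi_f)$, where $\iota\colon N\hookrightarrow X$. In Lemma 3 the complex $\varphi_f|_U$ is supported on $N$, so this group is $H^*_T(U,\varphi_f)\cong H^*_T(X,\varphi_w)$. Thus, for $W=W_{\rm gen}+W_{\ge6}$, it is independent of $W_{\ge6}$ in every cohomological degree. The proof of Lemma 1 applies unchanged, so the nilpotent CoHA is not spherically generated either.

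**The full Poincaré series.** For either cubic potential, build $Z$ by adding its $m$ planes one at a time, in the order listed. The successive pieces are $\{a=0\}$, then $\{b=0,\ a\ne0\}$, then $m-2$ single $T$-orbits with stabiliser $\mathbb C^*$. Each piece is smooth of codimension $2$ and has equivariant cohomology only in even degrees. The long exact sequences therefore break into short ones. So $\mathcal H_{W,\delta}$ lies in odd degrees, and
$$\sum_{k\ge0}\dim\mathcal H^{2k+1}_{W,\delta}\,q^k=\frac1{(1-q)^3}+\frac{1+q}{(1-q)^2}+\frac{m-2}{1-q}.$$
For $m=4$ and $m=3$ this recovers Davison's series $(4-4q+q^2)/(1-q)^3$ and $(3-2q)/(1-q)^3$.

Comparison with his factorisation identifies $m-2$ with the BPS invariant in dimension $\delta$, which is therefore $2$ for $W_{\rm gen}$ and $1$ for $W_{\rm marg}$. The first value agrees with [D25, Proposition 2.3]. The values $3$ and $2$ printed in [D25, Proposition 3.4] appear to be misprints.
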